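\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\mca}{\mathcal A}
\newcommand{\mce}{\mathcal E}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mco}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sto}{\xrightarrow{\ \mathrm{s}\ }}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\title{Sharp localization of quantum observables at Liouville tori}
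\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Shabtai showed that the joint eigensections of a quantum integrable system near a Liouville torus turn certain discontinuous Berezin--Toeplitz observables into multiplication operators on the torus, in the sense of strong convergence. We determine exactly when this happens. A Toeplitz operator with a bounded measurable symbol has a strong limit if and only if an explicit Gaussian mean of the symbol converges in measure on the torus. A spectral projection at a regular level converges to a multiplication operator if and only if the level set meets the torus in a null set. For every finite order of contact between the level set and the torus we obtain the optimal rate, together with the optimal range of Fourier modes on which the projections converge in norm.
\end{abstract}

\tableofcontents

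\section{Introduction}
Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n$ with Liouville measure $\mu$, and $L\to M$ is a Hermitian holomorphic line bundle of curvature $-i\omega$. We write $\mch_k=H^0(M,L^{\otimes k})$, $\Pi_k$ for the orthogonal projection onto $\mch_k$, and $\mcm_h$ for multiplication by $h$. Every $h\in L^\infty(M)$ defines an operator
$$T_k(h)=\Pi_k\mcm_h:\mch_k\to\mch_k.$$
By a \emph{Berezin--Toeplitz operator} we mean a sequence $T_k(g(\cdot,k))+\mco(k^{-\infty})$, where $g(\cdot,k)$ has a $C^\infty$ asymptotic expansion in non-negative powers of $k^{-1}$. Its \emph{principal symbol} is the coefficient of $k^0$.

Fix commuting self-adjoint Berezin--Toeplitz operators $T_k^1,\dots,T_k^n$ with joint principal symbol $f_0:M\to\RR^n$. Let $a_0$ be a regular value of $f_0$ whose fiber $\Lambda=f_0^{-1}(a_0)$ is non-empty and connected, hence a torus. In \cite{shabtai}, Shabtai embeds $\mch_k$ into $L^2(\Lambda)$ by sending joint eigensections with eigenvalues near $a_0$ to exponentials. Operators $Q$ on $\mch_k$ then become operators $[Q]$ on $L^2(\Lambda)$. The main theorem of that paper (\cite{shabtai}, Theorem 2.2) gives two sufficient conditions for strong convergence, which we denote by $\sto$.
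\begin{enumerate}
\item If $h$ is continuous, $A$ is open and $\partial A\cap\Lambda$ is null in $\Lambda$, then $[T_k(h\one_A)]\sto\mcm_{(h\one_A)|_\Lambda}$.
\item If $G_k$ is self-adjoint with principal symbol $g$, and $\{g=b\}$ is a regular level set which meets $\Lambda$ transversally, then $[\one_{(b,\infty)}(G_k)]\sto\mcm_{\one_{\{g>b\}\cap\Lambda}}$.
\end{enumerate}
Neither statement comes with a rate, and both concern Fourier modes that stay fixed as $k\to\infty$.

We replace each condition by a necessary and sufficient one (Theorems \ref{toep_thm} and \ref{proj_thm}). For projections, the difficult direction is necessity: the set $\{g=b\}\cap\Lambda$ can be a Cantor set of positive measure, and the criterion is false along subsequences. We then prove estimates which are uniform in the Fourier modes, and show that they are optimal (Theorems \ref{rate_thm} and \ref{sharp_thm}).

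Like \cite{shabtai}, this paper depends on Charles's description of the joint spectrum and the joint eigensections \cite{charles_bohr}. Our preliminary Proposition \ref{model} is a first order version of the semiclassical action-angle normal form (see \cite{cdv,vn}, and \cite{charles_bohr} for microlocal equivalences of Toeplitz operators), and we do not regard it as new. A related comparison with Toeplitz matrices, for smooth symbols in one degree of freedom, appears in \cite{dl}. Other borrowed tools are credited where they are used.

\section{Main results}
We take $\TT^n=\RR^n/2\pi\ZZ^n$ with its normalized measure $|\cdot|$, and write $e_m=e^{im\cdot\theta}$ and $D=-i\partial_\theta$. Fix action-angle coordinates $(y,\theta)$ near $\Lambda$, so that
$$\omega=\sum dy^j\wedge d\theta^j,\qquad \Lambda=\{y=0\}\simeq\TT^n,\qquad f_0=\varphi(y)$$
with $\varphi$ a diffeomorphism. For actions and lattice points we use the maximum norm. Let $P_p$ be the orthogonal projection onto the span of $\{e_m:|m|\le p\}$.

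For some $\kappa>0$ and all large $k$, the joint eigenvalues near $a_0$ are simple and can be labelled as
$$a_{k,m}=\varphi(m/k)+\mco(k^{-1}),\qquad m\in\ZZ^n,\ |m|\le4\kappa k$$
(see Sect.~\ref{bs_sect}). Given corresponding unit eigensections $s_{k,m}$, let $U_k:\mch_k\to L^2(\TT^n)$ be any isometry with $U_ks_{k,m}=e_m$ for $|m|\le2\kappa k$, and put $[Q]=U_kQU_k^*$. For a function $g(y,\theta)$, define $\Op_k(g)e_m=g(m/k,\cdot)e_m$.

\begin{proposition}\label{model}
The phases of the $s_{k,m}$ can be chosen so that every Berezin--Toeplitz operator $G_k$, with principal symbol $g$, satisfies
$$\big\|([G_k]-\Op_k(g))P_{\kappa k}\big\|=\mco(k^{-1}).$$
\end{proposition}

We use these phases from now on. Our statements about strong convergence hold equally for the embeddings of \cite{shabtai}, by Remark \ref{indep}.

\subsection{Toeplitz operators with bounded symbols}
Let $x\in\Lambda$. Since $\Lambda$ is Lagrangian, an orthonormal basis of $T_x\Lambda$ identifies $(T_xM,T_x\Lambda)$ with $(\CC^n,\RR^n)$. The form $z\cdot z=\sum z_j^2$ does not depend on this basis. For $h\in L^\infty(M)$ and small $\rho>0$, set
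\begin{equation}\label{mean}
\mca_\rho h(x)=\frac1{(2\pi)^n}\int_{|z|\le\rho^{-1/2}}h(\exp_x\rho z)\,e^{\frac14z\cdot z-\frac12|z|^2}\,dz,
\end{equation}
where $dz$ is Lebesgue measure on $\CC^n$. The weight is even and has Gaussian decay. By the mean value property, its integral over $\CC^n$ is $(2\pi)^n$.

\begin{theorem}\label{toep_thm}
Let $h\in L^\infty(M)$. The sequence $[T_k(h)]$ converges strongly if and only if $\mca_\rho h$ converges in measure on $\Lambda$ as $\rho\to0$. In that case
$$[T_k(h)]\sto\mcm_{h_0},\qquad h_0=\lim_{\rho\to0}\mca_\rho h.$$
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item If almost every $x\in\Lambda$ is a Lebesgue point of $h\in L^\infty(M)$, with value $h_0(x)$, then $[T_k(h)]\sto\mcm_{h_0}$.
\item If $h$ is continuous and $A$ is a $C^1$ domain, in any position relative to $\Lambda$, then $[T_k(h\one_A)]$ converges strongly to multiplication by $h(\one_A+\frac12\one_{\partial A})|_\Lambda$.
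\item If $h=\sin\log\dist(\cdot,\Lambda)$, then $[T_k(h)]$ has no strong limit.
\end{enumerate}
\end{corollary}
\begin{proof}
Pass to the limit in (\ref{mean}). In the second case, evenness gives every half-space the mass $\frac12$. In the third case, integrating out $\operatorname{Re}z$ leaves the density $\pi^{-n/2}e^{-|\im z|^2}$, so $\mca_\rho h=\im\big(\rho^i\,\Gamma(\frac{n+i}2)/\Gamma(\frac n2)\big)+o(1)$.
\end{proof}
The first item contains part 1 of Shabtai's theorem.

\subsection{Spectral projections}
Let $G_k$ be a self-adjoint Berezin--Toeplitz operator with principal symbol $g$. After subtracting a constant, we may take the level to be $b=0$. Write
$$E_k=\one_{(0,\infty)}(G_k),\quad V=g|_\Lambda,\quad v=\partial_yg|_\Lambda,\quad Z=\{V=0\},\quad \mcm_+=\mcm_{\one_{\{V>0\}}}.$$

\begin{theorem}\label{proj_thm}
\begin{enumerate}
\item Let $g\in C^\infty(M,\RR)$ be arbitrary. Then $[E_k]\sto\mcm_+$ holds for every $G_k$ with principal symbol $g$ if and only if $|Z|=0$.
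\item Fix $G_k$, and assume that $dg\ne0$ on $Z$. Then $[E_k]$ converges strongly to a multiplication operator if and only if $|Z|=0$.
\item Under the same assumption, if $[E_k]$ has any strong limit, then the whole Hamiltonian trajectory of $g$ through almost every point of $Z$ lies in $\Lambda$.
\end{enumerate}
\end{theorem}

For instance, if $n=1$, $0$ is a regular value and $\Lambda\not\subset\{g=0\}$, then $[E_k]$ has a strong limit exactly when $|Z|=0$. The exception left open in part 3 does occur. Indeed, for $n=1$ and $G_k=T_k^1-a_0$, with $a_{k,0}$ the first eigenvalue above $a_0$, the limit is a Hardy projection. We do not classify limits of this kind.

The next example shows that part 2 cannot be proved one $k$ at a time. Our proof uses a logarithmic average over $k$.

\begin{example}\label{cantor}
Let $n=1$. There is $V\in C^\infty(\TT)$ with $|Z|\ge\frac23$ such that, if $g=y+V(\theta)$ near $\Lambda$, then $[E_k]\sto\Id$ along a subsequence.
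\end{example}

\subsection{Optimal rates and convergence in norm}
We say that $V$ is of \emph{type $r\ge1$} if at every point of $\Lambda$ some derivative $\partial^\alpha V$ with $0\le|\alpha|\le r$ is non-zero. The transversal case of \cite{shabtai} has type $1$. Every real analytic $V\not\equiv0$ has finite type.

\begin{theorem}\label{rate_thm}
If $V$ is of type $r$, there is $C$ such that for all large $k$ and all $u\in H^1(\TT^n)$,
\begin{align}
\|([E_k]-\mcm_+)u\|^2&\le Ck^{-\frac1{r+1}}\|u\|\,\|u\|_{H^1},\label{rate1}\\
\|([T_k(\one_{\{g>0\}})]-\mcm_+)u\|^2&\le Ck^{-\frac1{2r}}\|u\|\,\|u\|_{H^1}.\label{rate2}
\end{align}
In particular, $\|([E_k]-\mcm_+)P_p\|^2\le C'pk^{-\frac1{r+1}}$ for every $p\ge1$.
\end{theorem}

\begin{theorem}\label{sharp_thm}
Assume that $0$ is a regular value of $g$, that $V$ is of type $r$, and that $V$ vanishes to order exactly $r$ at a point $\theta_0$ with\footnote{For $r\ge2$, the condition $v(\theta_0)\neq0$ follows from regularity.} $v(\theta_0)\ne0$.
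\begin{enumerate}
\item $\|([E_k]-\mcm_+)P_{p_k}\|\to0$ if and only if $p_k=o(k^{\frac1{r+1}})$.
\item In neither (\ref{rate1}) nor (\ref{rate2}) can $C$ be replaced by a sequence tending to $0$.
\item Suppose also that $V$ vanishes to order $r$ along a hypersurface of $\Lambda$ through $\theta_0$, to which $v(\theta_0)$ is not tangent. Then for every fixed $m$,
$$\|([E_k]-\mcm_+)e_m\|\asymp k^{-\frac1{2r+2}}.$$
\end{enumerate}
\end{theorem}

Part 3 applies to $g=y^1+\sin^r\theta^1$, for every $r$. In the setting of Shabtai's theorem, the rate on smooth vectors is therefore $k^{-1/4}$, and convergence holds in norm on the modes $|m|=o(k^{1/2})$. Both exponents are optimal for our embeddings.

\section{Bohr--Sommerfeld conditions and the embeddings}\label{bs_sect}
We use the following standard facts (\cite{charles,cp}). Berezin--Toeplitz operators form a $*$-algebra on which the principal symbol is multiplicative. If $A_k,B_k$ have principal symbols $a,b$, then $ik[A_k,B_k]$ is a Berezin--Toeplitz operator with principal symbol $\{a,b\}=\partial_ya\cdot\partial_\theta b-\partial_\theta a\cdot\partial_yb$. Finally,
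\begin{equation}\label{prod}
\|T_k(F)T_k(F')-T_k(FF')\|\le Ck^{-1}\|F\|_{C^2}\|F'\|_{C^2}.
\end{equation}
Taking $F'=\bar F$ shows that, for smooth $F$,
\begin{equation}\label{hankel}
\|(1-\Pi_k)\mcm_F\Pi_k\|=\mco(k^{-1/2}).
\end{equation}

By \cite{charles_bohr}, Theorem 3.1, the joint eigenvalues near $a_0$ are simple, and up to $\mco(k^{-\infty})$ they are the solutions of $\varrho(a,k)\in k^{-1}\ZZ^n$. Here $\varrho(\cdot,k)$ has a $C^\infty$ asymptotic expansion whose leading term is $\varphi^{-1}$ plus a constant. Choose any joint eigenvalue $a_{k,0}=a_0+\mco(k^{-1})$ as origin. Inverting $\varrho$ gives, for small $\kappa$,
\begin{equation}\label{bs}
a_{k,m}=\varphi(m/k)+k^{-1}\varphi_k(m/k)+\mco(k^{-\infty}),\qquad|m|\le4\kappa k,
\end{equation}
with $\varphi_k$ bounded in $C^\infty$. This list contains every joint eigenvalue in $\varphi(\{|y|\le3\kappa\})$, and $|a_{k,m}-a_{k,m'}|\ge c|m-m'|/k$. We often drop the index $k$ from $a_{k,m}$ and $s_{k,m}$.

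Write $\mathbf T=(T_k^1,\dots,T_k^n)$. Differentiating $e^{-it\xi\cdot\mathbf T}T_k(e^{it\xi\cdot f_0})$ in $t$ and using (\ref{prod}), we get $\|e^{i\xi\cdot\mathbf T}-T_k(e^{i\xi\cdot f_0})\|\le Ck^{-1}(1+|\xi|)^3$. By Fourier inversion, for $F=F(y)$ supported in a fixed compact part of the chart,
\begin{equation}\label{func}
\big\|([T_k(F)]-F(D/k))P_{2\kappa k}\big\|\le Ck^{-1}\|F\|_{C^{n+4}}.
\end{equation}
This holds for any choice of phases.

Fix cutoffs $\chi(y),\chi_0(y)$ with values in $[0,1]$. The first equals $1$ for $|y|\le3\kappa$ and is supported in $|y|<4\kappa$. The second equals $1$ for $|y|\le2\kappa$ and is supported in $|y|<3\kappa$. If $d$ is a standard basis vector of $\ZZ^n$ or its negative, put
$$A_d=T_k(\chi e_d),\qquad\sigma_d(m)=\langle A_ds_m,s_{m+d}\rangle.$$

\begin{lemma}\label{shift}
On the span of $\{s_m:|m|\le2\kappa k\}$, the operator $A_d$ differs from the weighted shift $s_m\mapsto\sigma_d(m)s_{m+d}$ by $\mco(k^{-1})$ in norm.
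\end{lemma}
\begin{proof}
Let $B$ be a Berezin--Toeplitz operator with principal symbol $F(y)e_d$, where $F$ is supported in $|y|<4\kappa$. Then $k[T_k^l,B]$ has principal symbol $(d\cdot\partial\varphi^l)Fe_d$. By (\ref{func}) and (\ref{bs}), uniformly in $m$,
$$T_k^lBs_m=\big(a_m^l+k^{-1}d\cdot\partial\varphi^l(m/k)\big)Bs_m+\mco(k^{-2})=a^l_{m+d}Bs_m+\mco(k^{-2}).$$
The other joint eigenvalues are at distance at least $c/k$ from $a_{m+d}$. Hence the component of $Bs_m$ orthogonal to $s_{m+d}$ is $\mco(k^{-1})$.

This applies to all iterated commutators of $A_d$ with $kT_k^l$. So a unit joint eigensection $s'\perp s_{m+d}$ with eigenvalue $a'$ satisfies
$$|\langle A_ds_m,s'\rangle|\le C_Nk^{-1}(1+k|a'-a_m|)^{-N}$$
for every $N$. Schur's test handles the entries with $s'=s_{m'}$. The remaining entries are $\mco(k^{-\infty})$, and there are $\mco(k^{2n})$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
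By (\ref{prod}), (\ref{func}) and Lemma \ref{shift}, $|\sigma_d(m)|=1+\mco(k^{-1})$. The bracket $\{\chi e_d,\chi e_{d'}\}$ vanishes on the support of $\chi_0$, so $[A_d,A_{d'}]s_m=\mco(k^{-2})$. Both $A_{d'}s_m$ and $A_d^*s_{m+d+d'}$ are multiples of $s_{m+d'}$, up to orthogonal errors $\mco(k^{-1})$. Their inner product is thus $\sigma_{d'}(m)\sigma_d(m+d')+\mco(k^{-2})$. It follows that, on each elementary square of the grid $|m|\le2\kappa k$,
$$\sigma_{d'}(m)\sigma_d(m+d')=\sigma_d(m)\sigma_{d'}(m+d)+\mco(k^{-2}).$$
In other words, the edge phases $\sigma/|\sigma|$ have holonomy $1+\mco(k^{-2})$ around each square.

Join $0$ to each $m$ by changing the coordinates one after another. These paths form a tree, and we choose the phases of the $s_m$ so that $\sigma>0$ on its edges. Any other edge closes a loop which is filled by $\mco(k)$ squares. Therefore $\sigma=1+\mco(k^{-1})$ on all edges, and
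$$\|([A_d]-\mcm_{e_d})P_{2\kappa k-1}\|=\mco(k^{-1}).$$

By (\ref{prod}) and (\ref{func}), we may replace $G_k$ by $T_k(\chi_0g)$. Expand $\chi_0g=\sum_lg_l(y)e_l$. The terms with $|l|>\kappa k/2$ contribute $\mco(k^{-\infty})$. For the other terms, (\ref{prod}) expresses $T_k(g_le_l)$ as $T_k(g_l)$ followed by at most $n|l|$ contractions $A_d$, up to an error $Ck^{-1}(1+|l|)^3\|g_l\|_{C^2}$. Hence
$$\big\|([T_k(g_le_l)]-e_lg_l(D/k))P_{\kappa k}\big\|\le Ck^{-1}(1+|l|)^3\|g_l\|_{C^{n+4}}.$$
The sum of these bounds is $\mco(k^{-1})$.
\end{proof}

\begin{corollary}\label{est}
Let $G_k$ have principal symbol $g$, and let $V=g|_\Lambda$. Then
\begin{equation}\label{E1}
\|([G_k]-V)u\|\le Ck^{-1}\|u\|_{H^1}.
\end{equation}
In particular, $[G_k]\sto\mcm_V$. If $S$ ranges over a bounded subset of $C^\infty(\TT^n,\RR)$ with $|\partial S|\le\kappa/2$, then
\begin{multline}\label{E2}
\big\|e^{-ikS}k[G_k]e^{ikS}u-kg(\partial S,\theta)u-\partial_yg(\partial S,\theta)\cdot Du\big\|\\
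\le C\big(\|u\|+k^{-1}\|u\|_{H^2}\big).
\end{multline}
\end{corollary}
\begin{proof}
For $F\in C_c^\infty(\RR^n\times\TT^n)$, write $F(y,\theta)=\int\check F(\xi,\theta)e^{i\xi\cdot y}d\xi$. Then
$$\Op_k(F)w(\theta)=\int\check F(\xi,\theta)w(\theta+\xi/k)\,d\xi.$$
We have $k(S(\theta+\xi/k)-S(\theta))=\xi\cdot\partial S+\mco(|\xi|^2/k)$. Together with Taylor's formula for $u$ in $L^2$, this proves both estimates with $\Op_k(F)$ and $F$ in place of $[G_k]$ and $g$.

Let $\chi_1(y)$ equal $1$ near $|y|\le\kappa/2$ and be supported in $|y|<\kappa$. By Proposition \ref{model},
$$\|([G_k]-\Op_k(\chi_0g))w\|\le Ck^{-1}\|w\|+C\|w-\Op_k(\chi_1)w\|.$$
It remains to apply the first step with $F=\chi_0g$ and with $F=\chi_1$.
\end{proof}

\begin{remark}\label{indep}
The embeddings $U_k'$ of \cite{shabtai} use eigensections $c_{k,m}s_{k,m}$ with $|c_{k,m}|=1$. The operators $A_d$ converge to $\mcm_{e_d}$ for both embeddings, so $c_{k,m}/c_{k,0}\to1$ for fixed $m$. Thus $\|U_k'^*u-c_{k,0}U_k^*u\|\to0$ for all $u$. For a bounded sequence $Q_k$, the convergence $[Q_k]\sto Q$ means that $\|Q_kU_k^*u-U_k^*Qu\|\to0$ for all $u$. It therefore does not depend on which embedding is used.
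\end{remark}

\section{Proof of Theorem \ref{toep_thm}}
We need two known pointwise results. In both, $o(1)$ is uniform for $x\in\Lambda$ and bounded $z$. First, the Bergman kernel satisfies (\cite{mm,mm_exp})
\begin{equation}\label{berg}
\begin{aligned}
|K_k(x_1,x_2)|&\le Ck^ne^{-c\sqrt k\dist(x_1,x_2)},\\
|K_k(x,\exp_x(z/\sqrt k))|&=(k/2\pi)^n\big(e^{-|z|^2/4}+o(1)\big).
\end{aligned}
\end{equation}
Second, up to $\mco(k^{-\infty})$ and normalization, $s_0=s_{k,0}$ is a Lagrangian section with nowhere vanishing principal symbol, attached to a torus at distance $\mco(k^{-1})$ from $\Lambda$ (\cite{charles_bohr}, Sect.~2 and Proposition 3.8). Its local form gives
\begin{equation}\label{lagr}
\begin{aligned}
|s_0|&\le Ck^{n/4}e^{-ck\dist(\cdot,\Lambda)^2}+\mco(k^{-\infty}),\\
|s_0(\exp_x(z/\sqrt k))|&=k^{n/4}\big(\beta_0(x)e^{-|\im z|^2/2}+o(1)\big),
\end{aligned}
\end{equation}
where $\beta_0$ is continuous and positive on $\Lambda$.

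\begin{lemma}\label{zero}
For $h\in L^\infty(M)$, we have $\|T_k(h)s_0\|\to0$ if and only if $\mca_\rho h\to0$ in measure on $\Lambda$.
\end{lemma}
\begin{proof}
By (\ref{berg}) and (\ref{lagr}),
\begin{equation}\label{tail}
|T_k(h)s_0|\le Ck^{n/4}e^{-c\sqrt k\dist(\cdot,\Lambda)}+\mco(k^{-\infty}).
\end{equation}
For fixed $R$ and large $k$, we have $|s_0|\asymp k^{n/4}$ within distance $R/\sqrt k$ of $\Lambda$. On this tube, $q_k=T_k(h)s_0/s_0$ is a holomorphic function, bounded independently of $k$.

We first compute $q_k$ at $x\in\Lambda$. Let $F_k$ be the quotient $s_0/K_k(\cdot,x)$, normalized by $F_k(x)=1$. It is holomorphic on $B(x,R/\sqrt k)$, and
$$|F_k(\exp_x(z/\sqrt k))|\to e^{|z|^2/4-|\im z|^2/2}=|e^{z\cdot z/4}|.$$
Use holomorphic coordinates which agree with $\exp_x^{-1}$ to first order. Montel's theorem then gives $F_k(\exp_x(z/\sqrt k))\to e^{z\cdot z/4}$, since a holomorphic function is determined by its modulus up to a constant phase. The convergence is uniform in $x$, because the argument allows $x$ to depend on $k$.

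Now $q_k(x)$ is the integral of $h$ against $K_k(x,\cdot)s_0/s_0(x)$. This function is bounded by $Ck^ne^{-c\sqrt k\dist(x,\cdot)}$, and near $x$ it equals $F_k|K_k(x,\cdot)|^2/K_k(x,x)$. Therefore
$$q_k|_\Lambda=\mca_{1/\sqrt k}h+o(1)$$
uniformly. A change of variables in (\ref{mean}) also shows that $\mca_\rho h-\mca_{1/\sqrt k}h\to0$ uniformly when $\rho\sqrt k\to1$. So it remains to prove that $\|T_k(h)s_0\|\to0$ if and only if $q_k\to0$ in $L^2(\Lambda)$.

Consider the following functions of $x\in\Lambda$, which are bounded uniformly in $k$:
$$Q_{k,R}(x)=k^n\int_{B(x,R/\sqrt k)}|q_k|^2d\mu,\qquad Q'_k(x)=k^{n/2}\int_{\Lambda\cap B(x,1/\sqrt k)}|q_k|^2d\theta.$$
By Fubini's theorem and (\ref{tail}), the first condition says that $Q_{k,R}\to0$ in measure for every $R$. The second says that $Q'_k\to0$ in measure.

Along any sequence $(k_j,x_j)$ with $k_j\to\infty$, the rescalings of $q_{k_j}$ about $x_j$ form a normal family whose limits are entire. An entire function which vanishes on a ball of $\RR^n$ is zero. Hence $Q_{k_j,R}(x_j)\to0$ if and only if $Q'_{k_j}(x_j)\to0$. So for large $k$, smallness of either function forces smallness of the other, uniformly in $x$. The two conditions are therefore equivalent.
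\end{proof}

\begin{proof}[Proof of Theorem \ref{toep_thm}]
For $w\in L^\infty(\Lambda)$, put $\tilde w=\chi(y)w(\theta)$. Then $\mca_\rho\tilde w\to w$ at the Lebesgue points of $w$. We also have $[T_k(\tilde w)]e_0\to w$. For smooth $w$ this is (\ref{E1}), and the general case follows by approximation, since $\limsup\|\tilde ws_0\|\le C\|w\|_{L^2}$ by (\ref{lagr}). Applying Lemma \ref{zero} to $h-\tilde w$, we obtain
\begin{equation}\label{equiv}
[T_k(h)]e_0\to w\quad\Longleftrightarrow\quad\mca_\rho h\to w\text{ in measure}.
\end{equation}

Suppose now that $[T_k(h)]e_0\to w$ for some $w\in L^2$. By (\ref{hankel}), $T_k(h)$ commutes with $T_k(\tilde e_m)$ up to $\mco(k^{-1/2})$. Hence
$$[T_k(h)]e_m=[T_k(\tilde e_m)][T_k(h)]e_0+o(1)\to we_m.$$
Since $\|T_k(h)\|\le\|h\|_\infty$, it follows that $w$ is bounded and that $[T_k(h)]\sto\mcm_w$. Any limit of $\mca_\rho h$ is bounded as well, so (\ref{equiv}) proves the theorem.
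\end{proof}

\section{Proof of Theorem \ref{proj_thm}}
Put $H=k[G_k]$ and $\Sigma_k=2[E_k]-\Id=\sg(H)$, where $\sg=\one_{(0,\infty)}-\one_{(-\infty,0]}$. By Corollary \ref{est}, $F([G_k])\sto\mcm_{F\circ V}$ for every continuous $F$. Taking $F$ supported in either open half-line gives
\begin{equation}\label{easy}
\Sigma_ku\to\pm u\qquad\text{for }u\in L^2(\{\pm V>0\}).
\end{equation}
This proves that $|Z|=0$ is sufficient in parts 1 and 2.

For the converse, recall that a smooth function vanishes to infinite order at almost every point of its zero set, because the other zeros lie in countably many hypersurfaces. Let $Z^\flat$ be the compact set where $V$ vanishes to infinite order, so that $|Z\setminus Z^\flat|=0$. On $Z^\flat$, the Hamiltonian vector field $\partial_yg\cdot\partial_\theta-\partial_\theta g\cdot\partial_y$ equals $v\cdot\partial_\theta$. We denote the Hamiltonian flow by $\Phi^t$.

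\subsection{Short time propagation}
For small $|t|\le\tau_0$, let $S(t,\theta)$ be the smooth solution of
$$\partial_tS=g(\partial_\theta S,\theta),\qquad S(0,\cdot)=0.$$
We may assume that $|S|<1$ and $|\partial_\theta S|\le\kappa/2$. By the method of characteristics, the graph of $\partial_\theta S$ is $\Phi^{-t}\Lambda$. The relation $\Phi^t(\partial_\theta S,\theta)=(0,\psi_t\theta)$ defines diffeomorphisms $\psi_t\theta=\theta+tv(\theta)+\mco(t^2)$, and
\begin{equation}\label{action}
S(t,\theta)=tV(\psi_t\theta)-\int y\cdot d\theta,
\end{equation}
where the integral is taken along the trajectory from $(\partial_\theta S,\theta)$ to $(0,\psi_t\theta)$.

The function $a=u\circ\psi_t$ solves $\partial_ta=\partial_yg(\partial_\theta S,\theta)\cdot\partial_\theta a$. So (\ref{E2}) and Duhamel's formula give
\begin{equation}\label{wkb}
\|e^{itH}u-e^{ikS}\,u\circ\psi_t\|\le C|t|\big(\|u\|+k^{-1}\|u\|_{H^2}\big).
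\end{equation}

Fix $\theta_0\in Z^\flat$ with $v(\theta_0)\ne0$. The Hamiltonian vector field is non-zero and tangent to $\Lambda$ at $\theta_0$. In a flow box of $M$, we can therefore choose a time function $s$ and $n-1$ first integrals $x'$ which restrict to coordinates on $\Lambda$ centered at $\theta_0$. Let $B_\eps\subset\Lambda$ be the coordinate cube $(-\eps,\eps)^n$. After decreasing $\tau_0$, the sets $\psi_tB_\eps$ and $B_\eps$ are disjoint for $C\eps\le|t|\le\tau_0$.

Take an even real function $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and write
$$\sg=\varsigma+R,\qquad\varsigma(\lambda)=\frac2\pi\int_0^1\beta(t)\sin(t\lambda)\frac{dt}t.$$
The function $\varsigma$ is odd, and $\varsigma'$ is a Schwartz function with integral $2$. Hence
$$|R(\lambda)|\le\frac C{1+\lambda^2}\le C'\,\frac{4(\lambda-\sin\lambda)}{\lambda^3}=C'\int_{-1}^1(1-|t|)^2e^{it\lambda}dt.$$
Thus $\langle|R|(\tau H)u,u\rangle\le\frac C\tau\int_{-\tau}^\tau|\langle e^{itH}u,u\rangle|dt$. If $u$ is supported in $B_\eps$ and $0<\tau\le\tau_0$, then (\ref{wkb}) yields
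\begin{equation}\label{rem}
\langle|R|(\tau H)u,u\rangle\le C(\tau+\eps/\tau)\|u\|^2+Ck^{-1}\|u\|\,\|u\|_{H^2}.
\end{equation}

\subsection{Logarithmic averages}
Define $\Av_Kc_k=\frac1{\log K}\sum_{k=K}^{K^2}c_k/k$. The partial sums of $\sum\sin(kx)/k$ are uniformly bounded, and $\sum\cos(kx)/k$ converges for $0<|x|<1$. Therefore
\begin{equation}\label{trig}
|\Av_K\sin kx|\le\frac C{\log K},\qquad\Av_K\cos kx\to\one_{\{x=0\}}\qquad(|x|<1).
\end{equation}

\begin{proposition}\label{logav}
Assume that $\Sigma_k\sto\Sigma$. For small $\eps$ and real $\phi_1,\phi_2\in C_c^\infty(B_\eps)$,
$$\big|\langle\Sigma\one_Z\phi_1,\one_Z\phi_2\rangle-\mathcal L(\phi_1,\phi_2)\big|\le C\sqrt\eps\,\|\one_Z\phi_1\|\,\|\one_Z\phi_2\|,$$
where $C$ does not depend on $\eps,\phi_1,\phi_2$, and
$$\mathcal L(\phi_1,\phi_2)=\frac1{\pi i}\int_0^{\tau_0}\int_{\{S(t,\cdot)=0\}}\big((\phi_1\circ\psi_t)\phi_2-\phi_1(\phi_2\circ\psi_t)\big)\,d\theta\,\frac{dt}t.$$
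\end{proposition}
\begin{proof}
Put $\tau=\sqrt\eps$ and fix $0<\gamma<\frac14$. Let $z_K$ be the convolution of $\one_{Z^\flat}$ with a non-negative mollifier at scale $K^{-\gamma}$, and put $u_j=z_K\phi_j$. Then $u_j\to\one_Z\phi_j$ in $L^2$ and $\|u_j\|_{H^l}=\mco(K^{l\gamma})$. Flatness of $V$ on $Z^\flat$ gives $Vu_j=\mco(K^{-\infty})$. So by (\ref{E1}), uniformly for $K\le k\le K^2$,
\begin{equation}\label{small}
\|Hu_j\|=\mco(K^\gamma),\qquad k^{-1}\|u_j\|_{H^2}=o(1).
\end{equation}

We have $\Av_K\langle\Sigma_ku_1,u_2\rangle\to\langle\Sigma\one_Z\phi_1,\one_Z\phi_2\rangle$ and $\Sigma_k=\varsigma(\tau H)+R(\tau H)$. By (\ref{rem}) and Cauchy--Schwarz, the second term contributes at most $C\sqrt\eps\|u_1\|\|u_2\|+o(1)$. For the first term,
\begin{gather*}
\langle\varsigma(\tau H)u_1,u_2\rangle=\frac1{\pi i}\int_0^\tau\beta(t/\tau)c_k(t)\frac{dt}t,\\
c_k(t)=\langle e^{itH}u_1,u_2\rangle-\langle u_1,e^{itH}u_2\rangle.
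\end{gather*}
By (\ref{small}), $c_k(t)=\mco(tK^\gamma)$, so the range $t<K^{-2\gamma}$ contributes $o(1)$. On the remaining range we use (\ref{wkb}). At a total cost of $C\tau\|u_1\|\|u_2\|+o(1)$, it replaces $c_k(t)$ by
\begin{multline*}
i\int\sin(kS)\big((u_1\circ\psi_t)u_2+u_1(u_2\circ\psi_t)\big)d\theta\\
+\int\cos(kS)\,z_K(z_K\circ\psi_t)\big((\phi_1\circ\psi_t)\phi_2-\phi_1(\phi_2\circ\psi_t)\big)d\theta.
\end{multline*}
Only the trigonometric factors depend on $k$. By (\ref{trig}), the average of the sine term is $\mco(1/\log K)$, with a constant independent of $\gamma$. Its integral against $dt/t$ over $[K^{-2\gamma},\tau]$ is thus $\mco(\gamma)$.

In the cosine term, the last bracket is $\mco(t)$. It vanishes unless $t\le C\eps$, and for such $t$ we have $\beta(t/\tau)=1$. At almost every point of $\{S=0\}$, both $\partial_\theta S$ and $\partial_tS$ vanish, so $\theta\in Z$ and $\psi_t\theta=\Phi^t\theta\in Z$. By (\ref{trig}) and bounded convergence, the averaged contribution of the cosine term tends to $\mathcal L(\phi_1,\phi_2)$. We conclude by letting $K\to\infty$ and then $\gamma\to0$.
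\end{proof}

\begin{proof}[Proof of necessity in parts 1 and 2]
Suppose first that $|Z\cap\{v\ne0\}|>0$, and that $\Sigma_k$ converges strongly to a multiplication operator $\Sigma$. Since $\Sigma^2=\Id$, the multiplier takes the values $\pm1$. Choose as $\theta_0$ a density point of $Z^\flat\cap\{v\ne0\}$ which belongs to this set. Because $\mathcal L(\phi,\phi)=0$, Proposition \ref{logav} gives
$$|\langle\Sigma w,w\rangle|\le C\sqrt\eps\|w\|^2$$
for all real $w\in L^2(Z\cap B_\eps)$. For small $\eps$, this fails when $w\neq0$ is supported where the multiplier is constant. Part 2 follows.

For part 1, it remains to treat the case where $|Z|>0$ and $v=0$ almost everywhere on $Z$. Then $V$ and $v$ are both flat on a compact subset of full measure in $Z$. Let $u_k$ be the mollification of $\one_Z$ at scale $k^{-1/4}$. By (\ref{E2}) with $S=0$, we have $\|Hu_k\|\le C_0\|\one_Z\|$ for some $C_0>0$. Let $E_k'=\one_{(0,\infty)}(G_k+2C_0/k)$. Chebyshev's inequality gives
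$$\limsup\|\one_Z-[E_k']\one_Z\|\le\tfrac12\|\one_Z\|.$$
Since $\mcm_+\one_Z=0$, the sequence $[E_k']$ does not converge to $\mcm_+$.
\end{proof}

\subsection{General strong limits}
\begin{proof}[Proof of part 3]
Assume that $\Sigma_k\sto\Sigma$, and fix $\theta_0\in Z^\flat$. The operator $\Sigma$ is unitary and self-adjoint, so by (\ref{easy}) it preserves $L^2(Z)$.

Let $w\in C_c^\infty(B_{\eps^2})$ and $\tau=c\eps$, with $c$ so small that $w\circ\psi_t$ is supported in $B_\eps$ for $|t|\le\tau$. By (\ref{wkb}) and (\ref{rem}),
$$\|\one_{\Lambda\setminus B_\eps}\varsigma(\tau H)w\|\le C\eps\|w\|+o(1),\qquad\|R(\tau H)w\|^2\le C\eps\|w\|^2+o(1).$$
Hence $\|\one_{\Lambda\setminus B_\eps}\Sigma w\|\le C\sqrt\eps\|w\|$ on $L^2(B_{\eps^2})$, and so
\begin{equation}\label{iso}
\|\one_{Z\cap B_\eps}\Sigma w\|\ge(1-C\sqrt\eps)\|w\|,\qquad w\in L^2(Z\cap B_{\eps^2}).
\end{equation}

Next we identify $\mathcal L$. Call two points of $Z\cap B_\eps$ \emph{equivalent} if they are joined, inside the flow box, by a trajectory with $\int y\cdot d\theta=0$. This is an equivalence relation, and each class lies on a line $x'=\mathrm{const}$. We saw that $dS=0$ almost everywhere on $\{S=0\}$. So by (\ref{action}), the part of $\{S=0\}$ which contributes to $\mathcal L$ agrees, up to a null set, with the set where $\theta=(s,x')$ is equivalent to $(s+t,x')$. On that set, $\psi_t\theta=(s+t,x')$.

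Write $d\theta=j\,ds\,dx'$. Replacing $j(s,x')$ in $\mathcal L$ by $\sqrt{j(s,x')j(s+t,x')}$ changes the kernel on each line by a bounded function, hence changes the operator by $\mco(\eps)$. We now conjugate by $j^{1/2}$. Proposition \ref{logav} then says that the compression of $\Sigma$ to $L^2(Z\cap B_\eps)$ is within $C\sqrt\eps$ of
$$\int^\oplus\sum_\Gamma\one_\Gamma\,\mathsf H\,\one_\Gamma\;dx'.$$
Here $\mathsf Hw(s)=\frac1{\pi i}\,\mathrm{p.v.}\!\int w(s+t)\,dt/t$ is the Hilbert transform, which is unitary on $L^2(\RR)$. The sum is over the classes $\Gamma$ of positive length on the line $x'$.

By (\ref{iso}), for almost every $x'$ the fiber operator is bounded below by $1-C\sqrt\eps$ on $L^2(Z\cap I)$, where $I=(-\eps^2,\eps^2)$. Fix such an $x'$. Then almost every point of $Z\cap I$ belongs to a class $\Gamma$ with $|\Gamma\cap I|>0$. For each such class, unitarity of $\mathsf H$ gives
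\begin{equation}\label{leak}
\|\one_{\RR\setminus\Gamma}\mathsf Hw\|^2\le C\sqrt\eps\|w\|^2,\qquad w\in L^2(\Gamma\cap I).
\end{equation}

Suppose that $|I\setminus\Gamma|>0$. By Lebesgue's density theorem and continuity, $\Gamma$ fills exactly half of some interval $I'\subset I$. Cut $I'$ into two intervals, each containing half of $\Gamma\cap I'$. One of them contains at least half of $I'\setminus\Gamma$. Let $w$ be the indicator of the part of $\Gamma$ in the other one. Then $|\mathsf Hw|\ge\frac1{4\pi}$ on a subset of $\RR\setminus\Gamma$ of length at least $|I'|/4=\|w\|^2$. For small $\eps$ this contradicts (\ref{leak}).

So $\Gamma$ has full measure in $I$. Since $Z$ is closed, the corresponding trajectory lies in $Z$ for all $s\in I$. By compactness of $Z^\flat$, there is $t_0>0$ such that almost every point of $Z$ stays in $Z$ for $|t|\le t_0$. On the set of such points, $\Phi^{\pm t_0}$ are bi-Lipschitz maps into $Z$, so preimages of null sets are null. Iteration completes the proof.
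\end{proof}

\begin{proof}[Proof of Example \ref{cantor}]
Let $b_j\ge0$ be a smooth function on $\TT$ with mean $1$, positive exactly on an arc of measure $4^{-j}$. We construct
$$V=\sum_{j\ge1}V_j,\qquad V_j=\lambda_jk_j^{-1}b_j(N_j\theta)$$
by induction, starting from $k_0=1$. Let $Z_j$ be the common zero set of $V_1,\dots,V_{j-1}$. Choose a smooth $u_j$ supported in $Z_j$ with $\|u_j-\one_{Z_j}\|\le1/j$. Put $\lambda_j=j(1+\|u_j\|_{H^1})$ and take an integer $N_j\ge j\lambda_j$. Let
$$W_j(\theta)=\lambda_j\int_0^\theta(b_j(N_jt)-1)\,dt,\qquad w_j=e^{-iW_j}u_j.$$
Finally, take $k_j>k_{j-1}$ so large that $k_j\ge\|w_j\|_{H^2}$ and $\|V_j\|_{C^j}\le2^{-j}/k_{j-1}$.

Then $V\geq0$ is smooth and $|Z|\ge\frac23$. Since $|W_j|\le2\pi/j$, we have $w_j\to\one_Z$. Moreover,
$$(D+k_jV-\lambda_j)w_j=e^{-iW_j}\Big(Du_j+k_j\sum_{i>j}V_iu_j\Big).$$
With (\ref{E2}), this gives $\|(k_j[G_{k_j}]-\lambda_j)e_mw_j\|=o(\lambda_j)$ for each $m$. Hence $[E_{k_j}]e_m\one_Z\to e_m\one_Z$. Together with (\ref{easy}), this proves that $[E_{k_j}]\sto\Id$.
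\end{proof}

\section{Proofs of Theorems \ref{rate_thm} and \ref{sharp_thm}}
Both proofs use a form of Heinz's integral solution of the Sylvester equation (see \cite{bhatia}, Ch.~VII). Let $A$ be bounded and self-adjoint, and let $w(t)$, $t\ge0$, be a $C^1$ curve tending to $0$. Integrating the derivative of $\one_{(-\infty,0]}(A)e^{tA}w(t)$ gives
\begin{equation}\label{heinz}
\|\one_{(-\infty,0]}(A)w(0)\|\le\int_0^\infty\|w'(t)+Aw(t)\|\,dt.
\end{equation}

\subsection{Upper bounds}
Let $V$ be of type $r$, and write $\mce=\|u\|\,\|u\|_{H^1}$. We use a local length scale in the spirit of Fefferman and Phong \cite{fefferman}. Put $\delta=0$ on $Z$, and elsewhere
$$\delta=\min\Big\{|V|^{1/r},\ \min_{1\le|\alpha|<r}|V/\partial^\alpha V|^{1/|\alpha|}\Big\}.$$
Then $|V|\ge\delta^r$, and $|\partial^\alpha V|\le C|V|\delta^{-|\alpha|}$ for $1\le|\alpha|\le r$. Off $Z$, the function $\delta$ is locally Lipschitz. Logarithmic differentiation of a term which attains the minimum shows that $|\nabla\delta|\le C$.

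\begin{lemma}\label{sublevel}
For all $\ell>0$ and $u\in H^1(\TT^n)$, we have $\int_{\{\delta\le\ell\}}|u|^2\le C\ell\,\mce$.
\end{lemma}
\begin{proof}
By compactness, it suffices to treat small $\ell$ and to work near a zero $\theta_0$ of $V$, of order $r'\le r$. The directions $\xi$ with $\partial_\xi^{r'}V(\theta_0)\ne0$ form a non-empty open set. We can thus choose finitely many of them such that, for each $j\le r$, the operators $\partial_\xi^j$ span all the $\partial^\alpha$ with $|\alpha|=j$.

For each chosen $\xi$, take linear coordinates $(s,x')$ with $\partial_s=\partial_\xi$. By the Malgrange preparation theorem (\cite{hormander}, Theorem 7.5.5), on a box around $\theta_0$ we have
$$V=q\prod_{i\le r'}(s-s_i(x')),$$
with $q$ smooth and non-vanishing and $s_i(x')\in\CC$. Put $d_\xi=\min\{1,\min_i|s-s_i(x')|\}$. Then $|V|\ge cd_\xi^r$ and $|\partial_\xi^jV|\le C|V|d_\xi^{-j}$ for $j\le r$. Hence $\delta\ge c\min_\xi d_\xi$.

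The set $\{d_\xi\le\ell/c\}$ meets each segment $x'=\mathrm{const}$ of the box in a set of length $\mco(\ell)$. On such a segment, $\sup|u|^2\le C\int(|u|^2+|u||\partial_su|)\,ds$. Integrating in $x'$ and summing over $\xi$ proves the lemma.
\end{proof}

\begin{proposition}\label{abstract}
Let $A$ be a bounded self-adjoint operator on a Hilbert space, and let $J$ be a contraction from $L^2(\TT^n)$ into that space. Assume that, for some $0<\ell\le1$ and all $u\in H^1$,
$$\|(AJ-JV)u\|\le C_0\big(\ell^r\|u\|+\ell^{r+1}\|u\|_{H^1}\big).$$
Then $\|\one_{(0,\infty)}(A)Ju-J\mcm_+u\|^2\le C\ell\,\mce$, where $C$ depends only on $V$ and $C_0$.
\end{proposition}
\begin{proof}
If $\|u\|\le\ell\|u\|_{H^1}$, the claim is trivial. So we assume the opposite, which gives $\|u\|_{H^1}^2\le\mce/\ell$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Write
$$u=u_++u_-+u_0,\qquad u_\pm=\one_{\{\pm V>0\}}\zeta(\delta/\ell)u.$$
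Lemma \ref{sublevel} and integration over the level sets of $\delta$ give
$$\|u_0\|^2\le C\ell\mce,\qquad\int e^{-t\delta^r}|u|^2\le Ct^{-1/r}\mce,\qquad\int_{\{\delta\ge\ell\}}\frac{|u|^2}{\delta^2}\le\frac{C\mce}\ell.$$
On the support of $u_+$, we have $V\ge\delta^r\ge\ell^r$ and
$$|\nabla(e^{-tV}u_+)|\le Ce^{-tV/2}(|\nabla u|+|u|/\delta).$$
Therefore
\begin{align*}
\|e^{-tV}u_+\|&\le Ce^{-t\ell^r/2}t^{-1/(2r)}\mce^{1/2},\\
\|e^{-tV}u_+\|_{H^1}&\le Ce^{-t\ell^r/2}(\mce/\ell)^{1/2}.
\end{align*}
Apply (\ref{heinz}) to $w(t)=Je^{-tV}u_+$. We obtain
$$\|\one_{(-\infty,0]}(A)Ju_+\|\le C\mce^{1/2}\int_0^\infty\ell^re^{-t\ell^r/2}\big(t^{-1/(2r)}+\ell^{1/2}\big)dt\le C(\ell\mce)^{1/2}.$$
The same argument with $-A$ and $-V$ bounds $\|\one_{[0,\infty)}(A)Ju_-\|$. These two estimates and the bound on $u_0$ prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate_thm}]
For (\ref{rate1}), take $A=[G_k]$, $J=\Id$ and $\ell=k^{-1/(r+1)}$, and use (\ref{E1}).

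For (\ref{rate2}), take $A=\mcm_g$ on $L^2(M,L^{\otimes k})$, $J=U_k^*$ and $\ell=k^{-1/(2r)}$. By (\ref{hankel}) and (\ref{E1}),
\begin{equation}\label{gJ}
\|(gJ-JV)u\|\le C\big(k^{-1/2}\|u\|+k^{-1}\|u\|_{H^1}\big),
\end{equation}
and $k^{-1}\le\ell^{r+1}$. So Proposition \ref{abstract} applies. Composing its conclusion with $U_k\Pi_k$ gives (\ref{rate2}) with $U_kU_k^*\mcm_+$ in place of $\mcm_+$. In the non-trivial case, and in the notation of the preceding proof, the difference satisfies
$$\|(\Id-U_kU_k^*)\mcm_+u\|\le\|u_0\|+Ck^{-1}\|u_+\|_{H^1}\le C(\ell\mce)^{1/2}.$$
This completes the proof.
\end{proof}

\subsection{Lower bounds}
We take $\theta_0=0$, and let $V_r$ be the homogeneous Taylor term of $V$ of degree $r$ at $0$. We use two classical uniqueness theorems (see \cite{levin}). A non-zero Hardy function on a half-plane cannot have boundary values which vanish on a set of positive measure. A non-zero entire function of exponential type cannot decay faster than every exponential along a ray.

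\begin{proof}[Proof of Theorem \ref{sharp_thm}, part 1]
Sufficiency follows from Theorem \ref{rate_thm}. For necessity, let $\ell=k^{-1/(r+1)}$. For $\phi\in L^2(\RR^n)$, put
$$R_\ell\phi(\theta)=\ell^{-n/2}\chi_2(\theta)\phi(\theta/\ell),$$
where $\chi_2$ is a cutoff equal to $1$ near $0$. By (\ref{E2}) with $S=0$, every Schwartz function $\phi$ satisfies
\begin{equation}\label{blow}
k\ell[G_k]R_\ell\phi=R_\ell H_0\phi+\mco(\ell),\qquad H_0=v(0)\cdot D+V_r,
\end{equation}
with an error controlled by a Schwartz seminorm of $\phi$. Choose linear coordinates $(s,x')$ with $v(0)\cdot D=D_s$. Then $H_0=e^{-iW}D_se^{iW}$, where $W=\int_0^sV_r\,ds$.

Suppose that the Fourier transform of $e^{iW}\phi$ is smooth and compactly supported where the variable dual to $s$ is positive. Then $e^{-tH_0}\phi$ decays exponentially in the Schwartz topology. By (\ref{blow}), and (\ref{heinz}) with $w(t)=R_\ell e^{-tH_0}\phi$,
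\begin{equation}\label{pos}
[E_k]R_\ell\phi=R_\ell\phi+\mco(\ell).
\end{equation}
Negative frequencies are treated in the same way. By density, for every $\phi\in L^2(\RR^n)$,
\begin{equation}\label{limit}
\|([E_k]-\mcm_+)R_\ell\phi\|\to(2\pi)^{-n/2}\big\|(\one_{(0,\infty)}(H_0)-\one_{\{V_r>0\}})\phi\big\|.
\end{equation}

Now assume that $p_k\ell\ge\eta>0$ along a subsequence. Take a product Schwartz function $\phi=\phi_1(s)\phi_2(x')$ whose Fourier transform is supported in the ball of radius $\eta$ and is non-zero at the origin. By Poisson summation, $R_\ell\phi$ lies within $\mco(\ell^\infty)$ of the range of $P_{p_k}$. So it suffices to show that the limit in (\ref{limit}) is not zero.

Suppose that it is zero. Then, for almost every $x'$, the two Hardy projections of $F=e^{iW(\cdot,x')}\phi_1$ are $\one_{\{V_r>0\}}F$ and $\one_{\{V_r\le0\}}F$. By Hardy uniqueness, one of them vanishes. Thus $F$ lies in one of the two Hardy spaces, and by continuity this remains true at $x'=0$. There $F=e^{ics^{r+1}}\phi_1$ with $c$ real.

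If $c=0$, this contradicts $\widehat{\phi_1}(0)\ne0$. If $c\ne0$, the entire function $e^{icz^{r+1}}\phi_1(z)$ is bounded in the upper or the lower half-plane. Since $r+1\ge2$, this forces $\phi_1$ to decay faster than every exponential along a ray, which is impossible.
\end{proof}

\begin{proof}[Proof of part 2]
For (\ref{rate1}), the claim follows from part 1. For (\ref{rate2}), let $\ell=k^{-1/(2r)}$. Let $u$ be the normalization of $R_\ell\phi$, where $\phi\neq0$ is smooth and compactly supported in $\{V_r>0\}$ or in $\{V_r<0\}$. Then $\|u\|_{H^1}=\mco(\ell^{-1})$. The section $\sigma=U_k^*u$ satisfies $\|\sigma\|\to1$, and $\|g\sigma\|=\mco(k^{-1/2})$ by (\ref{gJ}). Since $\mcm_+u$ equals $u$ or $0$,
$$|\langle([T_k(\one_{\{g>0\}})]-\mcm_+)u,u\rangle|\ge\min_\pm\int_{\{\pm g>0\}}|\sigma|^2d\mu.$$

We bound the right side from below by the usual argument for dominating sets (cf.\ \cite{luecking}). For $R$ large, at least half of the mass of $\sigma$ is covered by balls $B$ of radius $R/\sqrt k$, centered on $\{g=0\}$, whose doubles have bounded overlap. The balls with $\int_{2B}|\sigma|^2>N\int_B|\sigma|^2$ carry mass $\mco(1/N)$. Fix $N$ large and discard them. On each remaining ball,
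$$\int_{B\cap\{\pm g>0\}}|\sigma|^2\ge c\int_B|\sigma|^2$$
with $c>0$ independent of $k$ and $B$. Otherwise, rescaling in a normal holomorphic frame and applying Montel's theorem would produce a non-zero holomorphic function vanishing on a half-ball. Summing over the balls proves the claim.
\end{proof}

\begin{proof}[Proof of part 3]
The upper bound is (\ref{rate1}). For the lower bound, let $\ell=k^{-1/(r+1)}$, and choose local coordinates $(s,x')$ in which the hypersurface is $\{s=0\}$. Then
$$V=c(x')s^r+\mco(s^{r+1}),\qquad v\cdot\partial s=\nu(x')+\mco(s),$$
with $c\ne0$ and, after a change of orientation, $\nu>0$. We may assume that $I=\{s\in\RR:c(0)s^r<0\}$ is non-empty. If it is empty, the argument below applies with the signs reversed.

This time we rescale only $s$, putting $R_\ell\phi=\ell^{-1/2}\chi_2(s)\phi(s/\ell,x')$. Then (\ref{blow}) holds with $H_0=\nu D_s+cs^r$. Hence (\ref{pos}) holds for
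$$\phi=e^{-iW}\phi_1(s)\phi_2(x'),\qquad W=\frac{cs^{r+1}}{(r+1)\nu},$$
where $\widehat{\phi_1}\in C_c^\infty(0,\infty)$, and $\phi_2$ is smooth and supported near $0$. Writing $d\theta=j\,ds\,dx'$, we get
\begin{multline*}
\langle R_\ell\phi,([E_k]-\mcm_+)e_m\rangle=\langle\one_{\{V\le0\}}R_\ell\phi,e_m\rangle+\mco(\ell)\\
=\ell^{1/2}\Big(\int\phi_2\,(j\overline{e_m})|_{s=0}\int_Ie^{-iW}\phi_1\,ds\,dx'+o(1)\Big).
\end{multline*}
Since $\|R_\ell\phi\|=\mco(1)$ and $\phi_2$ is at our disposal, it suffices to find $\phi_1$ for which the inner integral is non-zero at $x'=0$.

If there were no such $\phi_1$, the bounded function $\one_Ie^{-iW(\cdot,0)}$ would have its spectrum in a closed half-line. It would then be the boundary value of a bounded holomorphic function on the upper or the lower half-plane. When $I$ is a half-line, this contradicts Hardy uniqueness. When $I=\RR\setminus\{0\}$, the extension would be $e^{-iW(z,0)}$, which is unbounded on both half-planes because $r+1\ge2$.
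\end{proof}

\end{document}
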